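\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}{\hfill$\Box$\medskip}

\title{Full large deviations for walks in degenerate random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the annealed large deviation principle, with a convex rate function, for deterministic walks in elliptic environments with finite-range dependence, and we settle Matic's question on the continuity of the decay rate of half-space probabilities. The method covers random walks as well. In an iid environment it gives Cram\'er's theorem with no assumption on the law of the environment: neither ellipticity nor bounded jumps are needed. We also obtain the large deviation principle for excited deterministic walks in every dimension. An example shows that in dependent environments ellipticity cannot be dropped.
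\end{abstract}

\section{Introduction}

An environment on $\Z^d$ is a random family $\omega=(\omega_z)_{z\in\Z^d}$ of probability vectors on $\Z^d$. Given $\omega$, the walk $X_n$ starts at $0$ and jumps from $z$ to $z+u$ with probability $\omega_z(u)$. We write $\P$ and $\E$ for the annealed law and expectation, which average over both the walk and the environment. If each $\omega_z$ is a point mass at a vector $\eta_z$, then $X_{n+1}=X_n+\eta_{X_n}$. This is the deterministic walk in a random environment.

Matic \cite{M} studied the deterministic walk under the following assumptions on the stationary field $\eta$. A finite set $U\subseteq\Z^d$ is called \emph{nice} if for each $l\ne0$ it contains a vector $u$ with $l\cdot u>0$.
\begin{enumerate}
\item[(i)] The vectors $\eta_z$ are bounded.
\item[(ii)] For some $M$, the restrictions of $\eta$ to sets at distance greater than $M$ are independent.
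\item[(iii)] There are a nice set $U$ and $c>0$ with $\P(\eta_0=u\mid\eta_z,\,z\neq0)\ge c$ for all $u\in U$.
\end{enumerate}
(See Section \ref{s:example} for a comment on the wording of (iii).) The results of \cite{M} for this walk are the existence of the limits
\begin{equation}\label{limits}
\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\E\, e^{\lambda\cdot X_n},\qquad
\Phi(l)=\lim_{n\to\infty}\frac1n\log\P(X_n\cdot l\ge n),
\end{equation}
and the G\"artner--Ellis bounds. The lower bound is obtained only at exposed points of the convex conjugate $\Lambda^*$, and the continuity of $\Phi$ is posed as an open problem. We prove the full lower bound, and in the iid case we remove all the assumptions.

\begin{theorem}\label{t:iid}
Let $(\omega_z)$ be iid, with an arbitrary law.
\begin{enumerate}
\item[(a)] The limit $\Lambda(\lambda)\in(-\infty,+\infty]$ exists for every $\lambda\in\R^d$.
\item[(b)] Put $I(x)=\sup_\lambda\{\lambda\cdot x-\Lambda(\lambda)\}$. For all open $G$ and compact $F$,
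$$\liminf\frac1n\log\P\Big(\frac{X_n}n\in G\Big)\ge-\inf_G I,\qquad
\limsup\frac1n\log\P\Big(\frac{X_n}n\in F\Big)\le-\inf_F I.$$
\item[(c)] The level sets of $I$ are compact if and only if $\E\,e^{\delta|X_1|}<\infty$ for some $\delta>0$. In that case the upper bound holds for all closed $F$.
\end{enumerate}
\end{theorem}

For a constant environment this is Cram\'er's theorem in $\R^d$.

\begin{theorem}\label{t:det}
Statements (a)--(c) hold for the deterministic walk under (ii) and (iii). If (i) holds too, then $X_n/n$ satisfies the full large deviation principle with rate function $\Lambda^*$, and $\Phi$ is locally Lipschitz in the interior of $\{\Phi>-\infty\}$. At the boundary of this set $\Phi$ can be discontinuous, even relative to the set.
\end{theorem}

The first statement of Theorem \ref{t:det} and Theorem \ref{t:iid} are cases of Theorem \ref{t:main}, which allows mixing environments with an arbitrarily slow rate of mixing.

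In the \emph{excited} deterministic walk each site holds a stack of $M$ vectors. The $k$th departure from a site follows the $\min(k,M)$th vector of its stack.

\begin{theorem}\label{t:exc}
Let $d,M\ge1$ and let $U\subseteq\Z^d$ be nice. Suppose that the stacks are iid with values in $U^M$ and that each value has positive probability. Then $\Lambda$ exists and $X_n/n$ satisfies the full large deviation principle with rate function $\Lambda^*$.
\end{theorem}

Let us compare these statements with earlier work. The annealed large deviation principle for uniformly elliptic iid environments is due to Comets, Gantert and Zeitouni \cite{CGZ} for $d=1$, and to Varadhan \cite{V} for all $d$ and bounded jumps. Rassoul-Agha \cite{RA} extended Varadhan's method to classes of Gibbs environments and to some other non-Markov walks. These works rely on ellipticity of the transition probabilities, which a deterministic walk lacks. Matic and Sivakoff \cite{MS} proved that $\lim\frac1n\log\P(X_n\ge kn)$ exists for the excited deterministic walk when $d=1$ and $M\ge3$. They left open the case $M=2$ with jumps longer than $2$, and their proof is one-dimensional. Theorem \ref{t:exc} covers that case and all dimensions. Our proof also applies to multidimensional excited random walks with finitely many elliptic cookies. The nearest-neighbor case in $d=1$ is due to Peterson \cite{P}.

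We use two kinds of strategies: following a chain of bridges, and waiting in a trap. Bridges go back to Hammersley and Welsh \cite{HW}; see \cite{IV} for their use with self-interacting walks. Joining non-backtracking pieces by forced steps and finishing in a loop is the idea of \cite{M}. Traps appear in \cite{Z}, and their optimal cost in the elliptic case was found in \cite{V}. The new points are two. Bridges in different directions can be put in one chain after suitable cancellations, so the lower bound holds for the convex hull of all strategies. And for every $\lambda$ these strategies exhaust the moment generating function. No differentiability of $\Lambda$ is needed.

Section \ref{s:def} contains the general assumptions. Traps and bridges are constructed in Sections \ref{s:trap} and \ref{s:bridge}, and the main theorem is proved in Section \ref{s:ld}. Section \ref{s:phi} deals with $\Phi$, Section \ref{s:exc} with excited walks, and Section \ref{s:example} with the counterexample. We do not treat the continuous process with teleports from \cite{M}.

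\section{Definitions and Assumptions}\label{s:def}

Let $\mathcal P$ be the space of probability vectors on $\Z^d$ with the $\ell^1$ metric. We assume that $\omega$ is stationary and satisfies two conditions.
\begin{enumerate}
\item[(M)] There is $\psi:\mathbb N\to[0,\infty]$ with $\psi(g)\to0$ as $g\to\infty$ such that the following holds. If $A,B$ are finite sets at distance at least $g$, $\psi(g)<\infty$, and $F,G\ge0$ are functions of $\omega|_A$ and $\omega|_B$ respectively, then
$$e^{-\psi(g)|B|}\,\E F\,\E G\le\E[FG]\le e^{\psi(g)|B|}\,\E F\,\E G.$$
\item[(E)] There is a measure $\nu$ on $\mathcal P$ with $\P(\omega_0\in\cdot\mid\omega_z,\,z\ne0)\ge\nu$ almost surely, and at least one of the following holds:
\begin{enumerate}
\item[(E1)] the law of $\omega_0$ is absolutely continuous with respect to $\nu$;
\item[(E2)] $\nu\{p:\sum_up(u)e^{l\cdot u}>1\}>0$ for every $l\ne0$.
\end{enumerate}
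\end{enumerate}

\begin{theorem}\label{t:main}
Under (M) and (E), statements (a)--(c) of Theorem \ref{t:iid} hold.
\end{theorem}

An iid environment satisfies (M) with $\psi=0$, and (E1) with $\nu$ the law of $\omega_0$. Condition (ii) gives (M) with $\psi(g)=0$ for $g>M$. Condition (iii) gives (E2), with $\nu$ putting mass $c$ on each $\delta_u$, $u\in U$.

Integrating out one site at a time, we obtain from (E) that
\begin{equation}\label{insert}
\E\Big[F\prod_{z\in A}f_z(\omega_z)\Big]\ge\E F\prod_{z\in A}\int f_z\,d\nu
\end{equation}
whenever $A$ is finite, $f_z\ge0$, and $F\ge0$ depends only on sites outside $A$.

For a path $\gamma=(\gamma_0,\dots,\gamma_m)$ of length $m$, let $D(\gamma)=\gamma_m-\gamma_0$ and let $S(\gamma)=\{\gamma_0,\dots,\gamma_{m-1}\}$ be its set of \emph{departure sites}. Put
$$w(\gamma)=\prod_{i<m}\omega_{\gamma_i}(\gamma_{i+1}-\gamma_i),\qquad W(\gamma)=\E\,w(\gamma).$$
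The weight $W$ is translation invariant. A product $\gamma\gamma'$ is the concatenation of $\gamma$ with a translate of $\gamma'$, and $u^j$ is the path made of $j$ steps $u$.

From now on $U=\{u:\int p(u)\,\nu(dp)>0\}$, and $K$ is the cone of finite non-negative combinations of vectors from $U$. Almost surely all steps of the walk belong to $K$. Indeed, under (E1) they belong to $U$, and under (E2) we have $K=\R^d$. Let $V=K\cap(-K)$ be the largest subspace in $K$. If $x,y\in K$ and $x+y\in V$, then $-x=y-(x+y)\in K$. Therefore
\begin{equation}\label{face}
\text{a sum of vectors of $K$ lies in $V$ only if every term lies in $V$.}
\end{equation}
In particular, some finite subset of $U\cap V$ \emph{positively spans} $V$, that is, generates $V$ as a cone. For $\theta\in V$ define
$$\varphi_p(\theta)=\sum_{u\in V}p(u)e^{\theta\cdot u},\qquad
\rho(\theta)=\operatorname{ess\,sup}\varphi_{\omega_0}(\theta),\qquad
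\rho_*=\inf_{\theta\in V}\rho(\theta)\in[0,1].$$
Summing over one step at a time gives, almost surely,
\begin{equation}\label{quenched}
\sum_\gamma w(\gamma)e^{\theta\cdot D(\gamma)}\le\rho(\theta)^m,
\end{equation}
where $\gamma$ runs over the paths of length $m$ that start at a given site and have all steps in $V$.

\section{Existence of a Trap}\label{s:trap}

We show that the walk can be held in a finite set for $n$ steps with probability about $\rho_*^n$. In the uniformly elliptic case $-\log\rho_*$ is Varadhan's value of $I(0)$. The passage to a convex combination of kernels also appears in \cite{V} and \cite{DRSZ}.

\begin{lemma}\label{l:perron}
Let $q\ge0$ be a function on $V\cap\Z^d$ whose support is finite and positively spans $V$. If $0<\rho<\inf_{\theta\in V}\varphi_q(\theta)$, then there is a finitely supported $f\ge0$, not identically zero, such that $\sum_uq(u)f(z+u)>\rho f(z)$ whenever $f(z)>0$.
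\end{lemma}
\begin{proof}
The function $\varphi_q$ is coercive on $V$, so it attains its minimum $r>\rho$ at some $\theta$. Then $\tilde q(u)=q(u)e^{\theta\cdot u}/r$ is a probability vector with mean zero. By the local limit theorem its return probabilities satisfy $\limsup\tilde q^{*n}(0)^{1/n}=1$. Hence $q^{*n}(0)=r^n\tilde q^{*n}(0)>\rho^n$ for some $n\ge1$. Restrict the matrix $Q(z,z')=q(z'-z)$ to a ball that contains all the $n$-step paths from $0$. Since $Q^n(0,0)>\rho^n$, the spectral radius of $Q$ exceeds $\rho$. Take for $f$ a non-negative Perron--Frobenius eigenvector, extended by zero.
\end{proof}

\begin{lemma}\label{l:trap}
Let $0<\rho<\rho_*$. There are a finite non-empty set $A\subseteq\Z^d$, sets $\mathcal N_z\subseteq\mathcal P$ with $\nu(\mathcal N_z)>0$ for $z\in A$, and $c>0$ with the following property. If $\omega_z\in\mathcal N_z$ for all $z\in A$, then for every $n$ the walk in $\omega$ started at any point of $A$ stays in $A$ for $n$ steps with probability at least $c\rho^n$.
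\end{lemma}
\begin{proof}
Fix $\rho_1\in(\rho,\rho_*)$. For each $\theta\in V$ there is $p\in\operatorname{supp}\nu$ with $\varphi_p(\theta)>\rho_1$. Under (E1) this follows from $\rho(\theta)>\rho_1$, and under (E2) from $\rho_1<1$.

Take a finite set $U_0\subseteq U\cap V$ that positively spans $V$. For $u\in U_0$ take $p_u\in\operatorname{supp}\nu$ with $p_u(u)>0$. Then $\max_{u\in U_0}p_u(u)e^{\theta\cdot u}>\rho_1$ for all $\theta\in V$ outside a compact set. That compact set is covered by the open sets $\{\theta:\varphi_{p1_F}(\theta)>\rho_1\}$, with $p\in\operatorname{supp}\nu$ and $F$ finite. We thus find $p_1,\dots,p_k\in\operatorname{supp}\nu$, including all the $p_u$, and a finite set $F$ with $U_0\subseteq F\subseteq V$, such that the convex functions $\varphi_i=\varphi_{p_i1_F}$ satisfy $\max_i\varphi_i>\rho_1$ on $V$.

The convex set $\{a\in\R^k:a_i\ge\varphi_i(\theta)\text{ for some $\theta\in V$ and all $i$}\}$ is disjoint from $(-\infty,\rho_1)^k$. A separating hyperplane gives a probability vector $t$ with $\sum t_i\varphi_i\ge\rho_1$ on $V$. After a small perturbation all $t_i$ are positive and still $\inf\sum t_i\varphi_i>\rho$. Apply Lemma \ref{l:perron} to $q=\sum t_ip_i1_F$, and put
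$$A=\{f>0\},\qquad\mathcal N_z=\Big\{p:\sum_up(u)f(z+u)>\rho f(z)\Big\}.$$
For $z\in A$ the set $\mathcal N_z$ is open and contains one of the $p_i$, so $\nu(\mathcal N_z)>0$. Suppose that $\omega_z\in\mathcal N_z$ for all $z\in A$, and start the walk at $z\in A$. By induction, the expectation of $f(X_n)$ on the event of staying in $A$ is at least $\rho^nf(z)$. So we can take $c=\min_Af/\max_Af$.
\end{proof}

\section{Bridges and Blocks}\label{s:bridge}

A vector $l$ is \emph{admissible} if $l\cdot u>0$ for some $u\in U$. We call $l\cdot z$ the $l$-\emph{level} of $z$.

\begin{definition}
A path $\gamma$ of length $b\ge0$ from $0$ is an \emph{$l$-bridge} if $0\le l\cdot\gamma_i\le l\cdot\gamma_b$ for all $i$, and $\gamma_b\notin S(\gamma)$. It is \emph{strict} if $b\ge1$ and $l\cdot\gamma_i<l\cdot\gamma_b$ for all $i<b$.

A \emph{block} with direction $l$ is a finite non-empty family $\Gamma$ of strict $l$-bridges with a common length $m$ and a common endpoint $y$, together with weights $a(\gamma)>0$ such that
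\begin{equation}\label{block}
W(\gamma^1\cdots\gamma^k)\ge a(\gamma^1)\cdots a(\gamma^k)\qquad\text{for all $k\ge1$ and }\gamma^1,\dots,\gamma^k\in\Gamma.
\end{equation}
Its \emph{mass} is $a(\Gamma)=\sum_\gamma a(\gamma)$, which is at most $1$.
\end{definition}

Let $\mathcal A\subseteq\R^d\times[0,\infty)$ consist of the points $\big(y/m,-\frac1m\log a(\Gamma)\big)$ for all blocks in all directions, together with the \emph{trap point} $(0,-\log\rho_*)$ if $\rho_*>0$. Each point records the velocity of a strategy and its cost per step. Define
$$\Lambda_0(\lambda)=\sup_{(x,c)\in\mathcal A}\{\lambda\cdot x-c\},\qquad
B_b^l(\lambda)=\sum_{\gamma}W(\gamma)e^{\lambda\cdot\gamma_b},$$
where the sum is over the $l$-bridges of length $b$. We will prove that $\Lambda=\Lambda_0$.

\begin{lemma}\label{l:bridge}
If $l$ is admissible, then blocks with direction $l$ exist. If moreover $\Lambda_0(\lambda)<\infty$ and $\varepsilon>0$, there is $C$ such that $B_b^l(\lambda)\le Ce^{b(\Lambda_0(\lambda)+\varepsilon)}$ for all $b\ge0$.
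\end{lemma}
\begin{proof}
Choose $u\in U$ with $l\cdot u>0$ and put $\kappa=\int p(u)\,d\nu$. Choose $g$ with $\psi(g)\le\varepsilon$ and $j$ with $j\,l\cdot u\ge g|l|$. Let $\Gamma$ be a finite non-empty family of $l$-bridges of length $b$ and positive weight. For $\gamma\in\Gamma$, the path $\hat\gamma=\gamma u^j$ is a strict bridge. Put $a(\hat\gamma)=\kappa^je^{-\varepsilon b}W(\gamma)$.

Consider a concatenation $\hat\gamma^1\cdots\hat\gamma^k$. Each departure site of the added steps is used only once in the whole concatenation. This follows by comparing levels, and from $\gamma_b\notin S(\gamma)$. By (\ref{insert}), these steps contribute at least $\kappa^{jk}$. The departure sets of the pieces $\gamma^i$ are at mutual distance at least $g$, so (M) yields
$$W(\hat\gamma^1\cdots\hat\gamma^k)\ge a(\hat\gamma^1)\cdots a(\hat\gamma^k).$$
Therefore the $k$-fold concatenations with a given endpoint form a block of length $k(b+j)$, with the product weights. The choice $b=0$ shows that blocks exist. There are at most $(k+1)^{|\Gamma|}$ possible endpoints, so the definition of $\Lambda_0$ gives
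$$\Big(\sum_{\gamma\in\Gamma}a(\hat\gamma)e^{\lambda\cdot D(\hat\gamma)}\Big)^k\le(k+1)^{|\Gamma|}e^{k(b+j)\Lambda_0(\lambda)}.$$
Take $k$th roots, let $k\to\infty$, and take the supremum over $\Gamma$. The claim follows with $C=\kappa^{-j}e^{j(\Lambda_0(\lambda)-\lambda\cdot u)}$.
\end{proof}

If no vector is admissible, the walk never moves and $\rho_*=1$. So $\mathcal A$ is never empty and $\Lambda_0>-\infty$.

\section{Large Deviations Estimates}\label{s:ld}

\begin{lemma}\label{l:lower}
If $(x,c)$ belongs to the convex hull of $\mathcal A$ and $G$ is an open set containing $x$, then
$\liminf\frac1n\log\P(X_n/n\in G)\ge-c$.
\end{lemma}
\begin{proof}
Write $(x,c)$ as a convex combination of the trap point, with coefficient $t_0\ge0$, and of points $(x_i,c_i)$, $1\le i\le r$, with coefficients $t_i>0$. Here $(x_i,c_i)$ comes from a block $\Gamma_i$ with direction $l_i$, length $m_i$ and endpoint $y_i\in K$.

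\emph{Step 1: cancellation.} Suppose that $\sum s_ix_i=0$ for a probability vector $s$. By (\ref{face}), if $s_i>0$ then all paths of $\Gamma_i$ have all their steps in $V$. For these $i$, (\ref{quenched}) and (\ref{block}) give $\theta\cdot x_i-c_i\le\log\rho(\theta)$ for every $\theta\in V$. Averaging, we get $\rho_*>0$ and $\sum s_ic_i\ge-\log\rho_*$. Let $t=\min_{s_i>0}t_i/s_i$. Replace $t_i$ by $t_i-ts_i$ and $t_0$ by $t_0+t$. This preserves $x$, does not increase $c$, and removes a block.

After repeating this, we may assume that $0$ is not in the convex hull of the $x_i$. If $r=0$, the claim follows from Lemma \ref{l:trap} and (\ref{insert}). Otherwise there is a unit vector $v$ with $v\cdot y_i>0$ for all $i$. We call $v\cdot z$ the \emph{height} of $z$.

\emph{Step 2: the paths.} The integer vector $y_i$ is a non-negative real combination of vectors from $U$, hence a non-negative rational one. So there is a path $\pi_i$ with steps in $U$ from $0$ to a positive integer multiple of $y_i$. Choose $u_i\in U$ with $l_i\cdot u_i>0$. Choose $h$ so that, for each $i$, $h\,l_i\cdot u_i>|l_i\cdot z|$ for all vertices $z$ of $\pi_i$. For an integer $J$, let the $i$th \emph{unit} be
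$$\underbrace{\pi_i^J\,u_i^h}_{\text{entrance}}\ \ \underbrace{\gamma^1\cdots\gamma^{k_i}}_{\text{chain}}\ \ \underbrace{u_i^h\,\pi_i^J}_{\text{exit}},\qquad\gamma^1,\dots,\gamma^{k_i}\in\Gamma_i.$$
Every vertex of the entrance except the last has $l_i$-level strictly below that of the start of the chain. Every vertex of the exit has $l_i$-level at least that of the end of the chain. As the bridges are strict, none of these vertices is a departure site of the chain.

A unit is made of pieces from a fixed finite list. All of them gain height, except possibly the two copies of $u_i^h$. Hence there is a constant $C$, independent of $J$, of $k_i$ and of the chosen bridges, with the following property. If the unit starts at height $\alpha$ and ends at height $\beta$, then its vertices have heights in $[\alpha-C,\beta+C]$, and the vertices of its chain have heights in $[\alpha+Jv\cdot y_i-C,\ \beta-Jv\cdot y_i+C]$.

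Fix $g$ with $\psi(g)<\infty$, and fix $J$ with $Jv\cdot y_i\ge2C+g$ for all $i$. Concatenate the units $1,\dots,r$. Then each chain is at distance at least $g$ from all the other units. Choose $u_0\in U$ with $v\cdot u_0>0$. Append a fixed number of steps $u_0$, so large that the final point $z^*$ is strictly higher than all earlier vertices.

Outside the chains there remain $r+1$ stretches. Erase the loops in each of them, and call the resulting self-avoiding paths \emph{connectors}. Their shapes do not depend on the $k_i$, and their departure sites avoid those of the chains. When all $k_i$ are large, different connectors are disjoint because their heights are far apart.

Let $n_0$ be the total length of the connectors. Put $k_i=\lfloor t_i(n-n_0)/m_i\rfloor$. The remaining time $n'=n-n_0-\sum k_im_i$ is non-negative and equals $t_0n+O(1)$. If $t_0=0$, finish with $n'$ steps $u_0$. If $t_0>0$, fix $\rho\in(0,\rho_*)$ and translate the set $A$ of Lemma \ref{l:trap} so that one of its lowest points is $z^*$. Then require the walk to stay in $A$ for $n'$ steps. In both cases no earlier departure site is used again, and $X_n=nx+O(1)$.

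\emph{Step 3: the probability.} We apply (\ref{insert}) to the sites of the connectors and of the final part. They contribute at least a positive constant times $\rho^{n'}$, where we put $\rho=1$ if $t_0=0$. By (M), separating the $r$ chains costs at most a factor $e^{-\psi(g)n}$. Different choices of the bridges give different paths, so (\ref{block}) yields, for large $n$,
$$\P(X_n/n\in G)\ge\mathrm{const}\cdot\rho^{n'}e^{-\psi(g)n}\prod_{i=1}^ra(\Gamma_i)^{k_i}.$$
Take logarithms, divide by $n$, and let $n\to\infty$. Then let $g\to\infty$ and, if $t_0>0$, let $\rho\uparrow\rho_*$.
\end{proof}

\begin{lemma}\label{l:upper}
For every $\lambda\in\R^d$ we have $\limsup\frac1n\log\E\,e^{\lambda\cdot X_n}\le\Lambda_0(\lambda)$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda_0(\lambda)<\infty$. Fix $\varepsilon>0$, put $R=\Lambda_0(\lambda)+\varepsilon$, and choose $g$ with $\psi(g)\le\varepsilon$. Since $\rho_*\le e^{\Lambda_0(\lambda)}$, there is $\theta\in V$ with $\rho(\theta)\le e^R$. Put $l=\lambda-\theta$. We will use that
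\begin{equation}\label{swap}
e^{\lambda\cdot D(\gamma)}\le e^{\theta\cdot D(\gamma)}\quad\text{whenever }l\cdot D(\gamma)\le0.
\end{equation}

\emph{Case 1: $K\ne V$.} The cone $K$ is not a subspace, so $0$ is not in its relative interior. A supporting hyperplane gives an admissible $l'$ with $l'\cdot u\ge0$ for all $u\in K$.

Let $s\le n$ be the time at which the last step outside $V$ ends, with $s=0$ if there is no such step. Let $b$ be the first time in $[s,n]$ at which $l\cdot X$ attains its maximum over $[s,n]$. The site $X_b$ was not visited during $[s,b)$ by the choice of $b$, nor before $s$ by (\ref{face}). Hence $(X_0,\dots,X_b)$ is an $l'$-bridge. The rest of the path has steps in $V$ and satisfies (\ref{swap}). By (\ref{quenched}) and Lemma \ref{l:bridge},
$$\E\,e^{\lambda\cdot X_n}\le\sum_{b=0}^nB_b^{l'}(\lambda)e^{R(n-b)}\le C(n+1)e^{Rn}.$$

\emph{Case 2: $K=V$.} All steps lie in $V$. If $l\perp V$, then (\ref{quenched}) gives $\E\,e^{\lambda\cdot X_n}\le e^{Rn}$. Otherwise $l$ is admissible. Let $a$ be the first time at which $l\cdot X$ attains its minimum over $[0,n]$. Let $a+b$ be the first time in $[a,n]$ at which it attains its maximum over $[a,n]$. The middle part of the path is a translate of an $l$-bridge, and (\ref{swap}) applies to both outer parts. Sum over the last part by (\ref{quenched}), and translate $X_a$ to the origin. This gives
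\begin{equation}\label{three}
\E\,e^{\lambda\cdot X_n}\le\sum_{a+b\le n}e^{R(n-a-b)}\sum_\beta e^{\lambda\cdot D(\beta)}\sum_\alpha e^{\theta\cdot D(\alpha)}\,\E[w(\alpha)w(\beta)].
\end{equation}
Here $\beta$ runs over the $l$-bridges of length $b$, and $\alpha$ over the paths of length $a$ with steps in $V$ that end at $0$.

Fix $\beta$, and let $H$ be the set of sites at distance less than $g$ from $S(\beta)\cup\{0\}$. Split $\alpha=\alpha'\alpha''$ at its first visit to $H$, which occurs at some time $i\le a$ and some site $z\in H$. For fixed $i$ and $z$, the sum of $w(\alpha'')e^{\theta\cdot D(\alpha'')}$ is almost surely at most $e^{R(a-i)}$. The set $S(\alpha')$ is at distance at least $g$ from $S(\beta)$, so
$$\E[w(\alpha')w(\beta)]\le e^{\varepsilon n}W(\alpha')W(\beta).$$
By translation invariance and (\ref{quenched}), the sum of $W(\alpha')e^{\theta\cdot D(\alpha')}$ over the paths of length $i$ ending at $z$ is at most $e^{Ri}$. So the innermost sum in (\ref{three}) is at most $(a+1)|H|e^{Ra+\varepsilon n}W(\beta)$. Since $|H|\le(n+1)(2g+1)^d$, Lemma \ref{l:bridge} gives
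$$\E\,e^{\lambda\cdot X_n}\le C'(n+1)^4e^{(R+\varepsilon)n}.$$
In both cases it remains to let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{l:tight}
If $\E\,e^{\delta|X_1|}<\infty$ for some $\delta>0$, then $\E\,e^{\delta'|X_n|}\le C^n$ for some $\delta'>0$ and $C<\infty$.
\end{lemma}
\begin{proof}
Put $z_1=0$. As long as $z_i\ne X_n$, let $t_i<n$ be the time of the last visit to $z_i$, and put $z_{i+1}=X_{t_i+1}$ and $u_i=z_{i+1}-z_i$. This produces times $t_1<\dots<t_k<n$, distinct sites $z_i$, and steps with $u_1+\dots+u_k=X_n$. By the Markov property in a fixed environment, a prescribed sequence $(t_i,u_i)$ occurs with probability at most $\E\prod_i\omega_{z_i}(u_i)$.

Choose $g$ with $\psi(g)<\infty$, and split $\Z^d$ into the $N=g^d$ residue classes modulo $g$. H\"older's inequality over the classes, the bound $\omega_z(u)^N\le\omega_z(u)$, and (M) within each class give
$$\E\prod_i\omega_{z_i}(u_i)\le\prod_i\big(e^{\psi(g)}\,\P(X_1=u_i)\big)^{1/N}.$$
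For $\delta'<\delta/N$ the sum $s=\sum_ue^{\delta'|u|}\big(e^{\psi(g)}\P(X_1=u)\big)^{1/N}$ is finite. Hence $\E\,e^{\delta'|X_n|}\le\sum_k\binom nks^k=(1+s)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:lower}, applied to small balls, gives $\liminf\frac1n\log\E\,e^{\lambda\cdot X_n}\ge\lambda\cdot x-c$ for all $(x,c)\in\mathcal A$. Together with Lemma \ref{l:upper} this proves (a), with $\Lambda=\Lambda_0$.

The function $I_0(x)=\inf\{c:(x,c)\in\operatorname{conv}\mathcal A\}$ is convex, non-negative and not identically infinite. Its conjugate is $\Lambda_0$. By the Fenchel--Moreau theorem, $I=\Lambda_0^*$ is the lower semicontinuous envelope of $I_0$. So $I$ and $I_0$ have the same infimum over any open set, and the lower bound in (b) is Lemma \ref{l:lower}. The upper bound for compact sets follows from (a) by Chebyshev's inequality and a finite covering. This needs no finiteness of $\Lambda$; see \cite[Theorem 4.5.3]{DZ}.

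If $X_1$ has an exponential moment, Lemma \ref{l:tight} shows that $X_n/n$ is exponentially tight and that $\Lambda$ is bounded above near $0$. Thus the upper bound extends to closed sets, and $I$ has compact level sets. Conversely, a convex function $I$ with compact level sets grows at least linearly. Then $\Lambda=I^*$ is finite near $0$. A single step $u$ with $\lambda\cdot u>0$ is a $\lambda$-bridge, and it can occur only if $\lambda$ is admissible. So Lemma \ref{l:bridge} with $b=1$ gives $\E\,e^{\lambda\cdot X_1}<\infty$ for all small $\lambda$. This proves (c).
\end{proof}

\section{Continuity of $\Phi$}\label{s:phi}

The next result completes the proof of Theorem \ref{t:det}. The limit of $\frac1n\log\P(X_n\cdot l\ge kn)$ for $k>0$ is $\Phi(l/k)$.

\begin{theorem}\label{t:phi}
Suppose that $X_n/n$ satisfies the full large deviation principle with a convex rate function $I$ that has compact level sets. Put $h(l)=\sup\{x\cdot l:I(x)<\infty\}$. If $h(l)\ne1$, the limit $\Phi(l)$ in (\ref{limits}) exists and
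$$\Phi(l)=-\inf\{I(x):x\cdot l\ge1\}.$$
The function $\Phi$ equals $-\infty$ on $\{h<1\}$. It is finite and locally Lipschitz on the open set $\{h>1\}$, which is the interior of $\{\Phi>-\infty\}$. There is an iid deterministic walk satisfying (i)--(iii) for which $\Phi$ is finite but discontinuous along a segment in $\{h=1\}$.
\end{theorem}
\begin{proof}
If $h(l)<1$, the upper bound gives $\Phi(l)=-\infty$. Suppose that $h(l)>1$, and choose $x_0$ with $I(x_0)<\infty$ and $x_0\cdot l>1$. Moving a point slightly towards $x_0$ and using convexity, we see that $I$ has the same infimum over $\{x\cdot l>1\}$ and over $\{x\cdot l\ge1\}$. This proves the formula. Since $h$ is lower semicontinuous and positively homogeneous, $\{h>1\}$ is the interior of $\{h\ge1\}$, and hence of $\{\Phi>-\infty\}$.

Let $L$ bound the norm on $\{I\le I(x_0)\}$. Choose $\delta>0$ and a neighborhood of $l$ of diameter less than $\delta/L$ on which the scalar product with $x_0$ is at least $1+\delta$. Take $l_1,l_2$ in this neighborhood. The infimum for $l_1$ is attained at some $x$ with $|x|\le L$. Put $t=L|l_1-l_2|/\delta$ and $x'=(1-t)x+tx_0$. Then
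$$x'\cdot l_2\ge1-L|l_1-l_2|+t\delta=1,\qquad I(x')\le I(x)+tI(x_0).$$
So $\Phi(l_1)-\Phi(l_2)\le LI(x_0)|l_1-l_2|/\delta$, and the roles of $l_1$ and $l_2$ can be exchanged.

Finally, let the $\eta_z$ be iid and uniform on $\{\pm e_1,\pm e_2\}\subseteq\Z^2$. For $0\le s<1$, the event $X_n\cdot(1,s)\ge n$ forces every step to be $e_1$. For $s=1$ it allows exactly the steps $e_1$ and $e_2$. All such paths are self-avoiding. Therefore $\Phi(1,s)=-\log4$ for $0\le s<1$, while $\Phi(1,1)=-\log2$.
\end{proof}

\section{Walks in Excited Environments}\label{s:exc}

Let $U$ be a nice set. Each site $z$ now holds a stack $(\omega_z^k)_{k\ge1}$ of probability vectors on $U$, and the $k$th departure from $z$ is made according to $\omega_z^k$. The stacks are iid. For a word $e=(e_1,\dots,e_k)$ over $U$ put $\mu(e)=\E\prod_i\omega_0^i(e_i)$. The annealed probability $W(\gamma)$ of a path is the product over all sites $z$ of $\mu(e)$, where $e$ lists the steps that $\gamma$ makes from $z$. We assume the following.
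\begin{enumerate}
\item[(C1)] $\mu(u)>0$ for all $u\in U$, and there is $C_0\ge1$ with $\mu(ee')\le C_0\mu(e)\mu(e')$ for all words $e,e'$.
\item[(C2)] For each $\rho\in(0,1)$ there are a finite non-empty set $A$ and $c>0$ such that, for every $n$, the annealed walk started at any point of $A$ stays in $A$ for $n$ steps with probability at least $c\rho^n$.
\end{enumerate}

\begin{theorem}\label{t:cookie}
Under (C1) and (C2), the limit $\Lambda$ exists and $X_n/n$ satisfies the full large deviation principle with rate function $\Lambda^*$. In particular, Theorem \ref{t:phi} applies.
\end{theorem}

This implies Theorem \ref{t:exc}. In that setting $\mu(e)>0$ exactly when $e$ is constant from its $M$th letter on, and then $\mu(e)$ is at least the smallest probability of a stack. If $ee'$ has this form, so does $e'$. Since $\mu(ee')\le\mu(e)$, we get (C1). For (C2), take a simple loop with steps in $U$ and put constant stacks along it. Such a loop exists because $0$ is a rational convex combination of vectors from $U$.

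Theorem \ref{t:cookie} also covers excited random walks. Suppose that $\omega_z^k(u)\ge\kappa>0$ for $k\le M$ and $u\in U$, and that $\omega_z^k=q$ for $k>M$, where $q$ is a fixed mean-zero law with support $U$. Then (C1) holds with $C_0=\kappa^{-M}$. Condition (C2) follows from Lemma \ref{l:perron}, because the cookies lower the probability of a path in $A$ by at most a factor $\kappa^{M|A|}$.

\medskip
\begin{proof}[Proof of Theorem \ref{t:cookie}]
Define blocks, $\mathcal A$ and $\Lambda_0$ as before, with $K=V=\R^d$ and $\rho_*=1$. In particular $\Lambda_0\ge0$. The constructions in Lemmas \ref{l:bridge} and \ref{l:lower} only concatenate pieces with disjoint sets of departure sites, and $W$ is multiplicative for such pieces. So both lemmas remain true. In their proofs, independence replaces (M) and (\ref{insert}), a forced step $u$ has weight $\mu(u)$, (C2) replaces Lemma \ref{l:trap}, and the inequality $\sum s_ic_i\ge0$ in Step 1 is trivial. The jumps are bounded. The theorem will therefore follow as in Section \ref{s:ld} once we prove that
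$$\bar\Lambda:=\limsup\frac1n\log\E\,e^{\lambda\cdot X_n}\le\Lambda_0(\lambda).$$
We may assume that $\bar\Lambda>0$.

Let $(\mathcal F_t)$ be the filtration of the walk. By (C1), for every bounded stopping time $T$ and every path $\beta$ from $0$,
\begin{equation}\label{past}
\P(\text{after time $T$ the walk follows }X_T+\beta\mid\mathcal F_T)\le C_0^{N}W(\beta),
\end{equation}
where $N$ is the number of sites of $X_T+S(\beta)$ that were visited before time $T$. Put $H_t=\lambda\cdot X_t$ and $L=\max_{u\in U}|\lambda\cdot u|$. Let $\sigma$ be the first time at which $H$ attains its minimum over $[0,n]$. Fix $\varepsilon\in(0,1)$.

Suppose first that $\sigma=a\le\varepsilon n$. Let $a+b$ be the first time in $[a,n]$ at which $H$ attains its maximum over $[a,n]$. The path between these times is a translate of a $\lambda$-bridge, and $H_n\le H_{a+b}-H_a$. By (\ref{past}),
$$\E[e^{H_n};\sigma\le\varepsilon n]\le\sum_{a\le\varepsilon n}\sum_{b\le n}C_0^aB_b^\lambda(\lambda).$$
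By Lemma \ref{l:bridge}, the exponential rate of this sum is at most $\Lambda_0(\lambda)+\varepsilon\log C_0$. Since $\varepsilon$ is arbitrary, it suffices to prove that
\begin{equation}\label{late}
\limsup\frac1n\log\E[e^{H_n};\sigma>\varepsilon n]\le\bar\Lambda\Big(1-\frac{\chi\varepsilon}2\Big),\qquad\text{where }\chi=\frac1{1+2L/\bar\Lambda}.
\end{equation}

\emph{Step 1: crossings.} A \emph{grid} is a pair of integers $s>L$ and $0\le o<s$. For $i\ge0$ put $T_i=\inf\{t:H_t\ge o+is\}$, and call $[T_i,T_{i+1})$ the $i$th \emph{crossing}. At most $Ln/s$ crossings are completed by time $n$. A crossing is \emph{fast} if $T_{i+1}\le n$ and $T_{i+1}-T_i\le\Delta:=2s/\bar\Lambda$. For a fast crossing, let $N_i$ be the number of its times $t$ with $H_t<o+is$. Let $\tau$ be the total duration of the fast crossings, and let $N(s,o)=\sum N_i$.

Fix $R>\bar\Lambda$, so that $C_R=1+\sum_{b\ge1}e^{-Rb}\,\E\,e^{H_b}$ is finite. Put
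$$F_i=C_0^{-N_i}\exp\{s-L-R(T_{i+1}-T_i)\}$$
if the $i$th crossing is fast, and $F_i=1$ otherwise. Every site visited before $T_i$ has $\lambda$-level below $o+is$, and a completed crossing raises $H$ by at least $s-L$. So (\ref{past}) gives $\E[F_i\mid\mathcal F_{T_i\wedge n}]\le C_R$. Since $F_i$ is $\mathcal F_{T_{i+1}\wedge n}$-measurable, we get $\E\prod_iF_i\le C_R^{Ln/s}$.

If $p$ crossings are completed by time $n$, then $H_n\le(p+2)s$. At most $(n-\tau)/\Delta$ of them are not fast. Hence
\begin{align}
H_n&\le2s+\frac{\bar\Lambda}2(n-\tau)+\sum_i\log F_i+R\tau+N(s,o)\log C_0+\frac{L^2n}s\nonumber\\
&\le2s+Rn-\frac{\bar\Lambda}2(n-\tau)+\sum_i\log F_i+N(s,o)\log C_0+\frac{L^2n}s.\label{gain}
\end{align}

\emph{Step 2: a late minimum wastes time.} Let $i$ crossings be completed by time $\sigma$. If $i\ge1$, then $H_\sigma\le0$ gives $is\le L(\sigma-T_i)$. Also $\sigma-T_i$ is at most $\Delta$ if the $i$th crossing is fast, and at most $n-\tau$ if it is not. So in all cases $is\le L(n-\tau+\Delta)$, and
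$$\sigma\le(n-\tau)+(i+1)\Delta\le(n-\tau+\Delta)/\chi.$$
Thus $\sigma>\varepsilon n$ implies $n-\tau\ge\chi\varepsilon n-\Delta$.

\emph{Step 3: choice of the grid.} Let $d_t=\max_{t'\le t}H_{t'}-H_t$. If the time $t$ is counted in $N(s,o)$, then $d_t\le s+L\Delta=s/\chi$, and the interval $(H_t,H_t+d_t]$ contains a point of $o+s\Z$. For a given $s$, the second condition holds for at most $d_t+1$ values of $o$. Fix integers $s_0>L$ and $J\ge1$, and put $s_j=2^js_0$. Summing two geometric series gives
$$\sum_{j=1}^J\frac1{s_j}\sum_{o=0}^{s_j-1}N(s_j,o)\le\sum_{t<n}\ \sum_{j\ge1:\,s_j\ge\chi d_t}\frac{d_t+1}{s_j}\le\frac{3n}\chi.$$
So for every path, one of these finitely many grids satisfies $N(s_j,o)\le3n/(\chi J)$.

Use (\ref{gain}) for that grid together with Step 2, sum over the grids, and take expectations. The left side of (\ref{late}) is then at most
$$R-\frac{\bar\Lambda\chi\varepsilon}2+\frac{3\log C_0}{\chi J}+\frac{L^2+L\log C_R}{s_0}.$$
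Let $J,s_0\to\infty$ and then $R\downarrow\bar\Lambda$. This proves (\ref{late}).
\end{proof}

\section{The Role of Ellipticity}\label{s:example}

In iid environments no ellipticity is needed. We now show that (E) cannot be deleted from Theorem \ref{t:main}, even for a deterministic walk with bounded jumps and finite-range dependence.

The example also explains our wording of (iii). In \cite{M} this condition is stated with conditioning only on the $M$-neighborhood of the site, although the proofs there condition on larger $\sigma$-algebras. The two forms agree for iid fields. With the weaker form, even the half-space limit may fail to exist.

\begin{theorem}\label{t:counter}
There is a stationary field $(\eta_z)_{z\in\Z}$ with values in $\{-1,1,2\}$ that satisfies (ii) with $M=2$ and
$$\P(\eta_0=u\mid\eta_{-2},\eta_{-1},\eta_1,\eta_2)\ge27^{-6}\quad\text{for }u=\pm1,$$
such that $\frac1n\log\P(X_n\ge kn)$ does not converge for any $k\in[1.45,1.5]$. Moreover, $X_n/n$ satisfies no large deviation principle.
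\end{theorem}
\begin{proof}
We first build a $1$-dependent field $\xi$ by prescribing the probabilities of its runs. Constructions of this type appear in \cite{AGKV}. The positivity argument is the induction of the Lov\'asz local lemma; compare \cite{SS}.

\emph{Step 1: the field.} Let $\Sigma=\{\mathsf a,\mathsf b,\mathsf c,\mathsf e\}$, $\varepsilon=1/27$ and $m_j=j!$. Let $\mathcal L$ consist of all words over $\Sigma$ of length at most $6$, and of all contiguous subwords of the words
$$\mathsf a^{4m}\mathsf b^mw,\qquad m\in\{m_1,m_2,\dots\},\quad w\in\{\mathsf b,\mathsf c\}^m.$$
For a finite $S\subseteq\Z$ and $x\in\Sigma^S$, put $q(x)=\varepsilon^{|S|}$ if $x$ spells a word of $\mathcal L$ on each maximal interval of $S$, and $q(x)=0$ otherwise. For a finite $T$ disjoint from $S$ put
$$q(x;T)=\sum_{T'\subseteq T}(-1)^{|T'|}\sum_{y\in\Sigma^{T'}}q(x\cup y).$$
If $z\notin S\cup T$ and $x^\alpha$ is the extension of $x$ by the letter $\alpha$ at $z$, then
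\begin{equation}\label{rec}
q(x;T\cup\{z\})=q(x;T)-\sum_{\alpha\in\Sigma}q(x^\alpha;T).
\end{equation}
We prove by induction on $|T|$ that, for all such $x$ and $z$,
$$0\le\tfrac23q(x;T)\le q(x;T\cup\{z\})\le q(x;T).$$
The induction hypothesis gives $q(\cdot\,;T)\ge0$, hence the first and last inequalities. Let $Y$ be the maximal interval of $S\cup\{z\}$ containing $z$. Remove from $T$ the sites adjacent to $Y$, of which there are at most two, and call the result $T_0$. Because $\mathcal L$ is closed under subwords, $q(x^\alpha|_Y)\le\varepsilon q(x|_{Y\cap S})$. Using the induction hypothesis at both ends, we obtain
$$q(x^\alpha;T)\le q(x^\alpha;T_0)=q(x^\alpha|_Y)\,q(x|_{S\setminus Y};T_0)\le\varepsilon q(x;T_0)\le\tfrac94\varepsilon\,q(x;T).$$
Since $4\cdot\frac94\varepsilon=\frac13$, the middle inequality follows from (\ref{rec}).

By (\ref{rec}) and Kolmogorov's extension theorem, there is a stationary field $\xi$ with values in $\Sigma\cup\{*\}$ such that $\P(\xi|_S=x,\ \xi|_T\equiv*)=q(x;T)$. These probabilities factor over sets at distance at least $2$, so $\xi$ is $1$-dependent. Define
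$$\eta_z=\begin{cases}2,&\xi_z=\mathsf a\text{ and }\xi_{z+1}\ne*,\\1,&\xi_z\in\{\mathsf b,\mathsf c\},\\-1,&\text{otherwise.}\end{cases}$$
Then (ii) holds with $M=2$. Every value of $(\eta_{-2},\dots,\eta_2)$ in $\{-1,1,2\}^5$ is produced by some word of length $6$, so it has probability at least $\varepsilon^6$. This gives the stated conditional bound.

\emph{Step 2: two scales.} Let $n=4m$ with $m=m_j$. If $\xi_0\cdots\xi_{6m-1}=\mathsf a^{4m}\mathsf b^mw$ for some $w\in\{\mathsf b,\mathsf c\}^m$, then the walk makes $2m$ steps of size $2$ and $2m$ steps of size $1$. So $\P(X_n\ge1.5n)\ge2^m\varepsilon^{6m}$, and
$$\limsup\frac1n\log\P(X_n\ge1.5n)\ge-1.5\log27+\tfrac14\log2.$$
Now let $n=\lfloor\sqrt{m_jm_{j+1}}\rfloor$ and $h=\lceil1.45n\rceil$. For large $j$ we have $6m_j<h<m_{j+1}$. The walk can pass from $(-\infty,z]$ to $(z,\infty)$ only if $\xi_z\ne*$. Thus $X_n\ge h$ implies, almost surely, that $\xi_0\cdots\xi_{h-1}\in\mathcal L$. This word must contain $\mathsf a$, since otherwise $X_n=n$. By the choice of $h$ it is then of the form $\mathsf a^i\mathsf b^{h-i}$. So $\P(X_n\ge h)\le h\varepsilon^h$, and
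$$\liminf\frac1n\log\P(X_n\ge1.45n)\le-1.45\log27.$$
As $0.05\log27<\frac14\log2$, the first assertion follows. A large deviation principle would bound the $\limsup$ for the closed set $[1.5,\infty)$ by the $\liminf$ for the larger open set $(1.45,\infty)$, and this is false.
\end{proof}

\subsection{Open Problems}
We have not obtained the full lower bound for the continuous process of \cite{M}. When a continuous trajectory is cut at its lowest point, the new starting position depends on the environment, and the counting argument of Lemma \ref{l:upper} is not available. It would also be interesting to prove Theorem \ref{t:cookie} for dependent stacks, or without (C2).

\begin{thebibliography}{99}
\bibitem{AGKV} J. Aaronson, D. Gilat, M. Keane and V. de Valk. An algebraic construction of a class of one-dependent processes. \emph{Ann. Probab.} 17 (1989).
\bibitem{CGZ} F. Comets, N. Gantert and O. Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118 (2000).
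\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{DRSZ} A. Drewitz, A. F. Ram\'irez, S. Saglietti and Z. Zheng. Large deviations at the origin of random walk in random environment. arXiv:2411.13875.
\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math. Oxford} 13 (1962).
\bibitem{IV} D. Ioffe and Y. Velenik. Ballistic phase of self-interacting random walks. arXiv:0710.3095.
\bibitem{M} I. Matic. Large deviations for processes in random environments with jumps. \emph{Electron. J. Probab.} 16 (2011). arXiv:0911.1809.
\bibitem{MS} I. Matic and D. Sivakoff. Deterministic walk in an excited random environment. arXiv:1410.4846.
\bibitem{P} J. Peterson. Large deviations and slowdown asymptotics for one-dimensional excited random walks. \emph{Electron. J. Probab.} 17 (2012).
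\bibitem{RA} F. Rassoul-Agha. Large deviations for random walks in a mixing random environment and other (non-Markov) random walks. \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005).
\bibitem{V} S. R. S. Varadhan. Large deviations for random walks in a random environment. \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem{Z} M. P. W. Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. \emph{Ann. Probab.} 26 (1998).
\end{thebibliography}

\end{document}
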